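\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\frat}{{\rm Frat}}
\newcommand{\Mind}{{\rm Mindim}}
\newcommand{\Maxd}{{\rm Maxdim}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title{On the dimension difference of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group, let $\Mind(G)$ and $\Maxd(G)$ be the least and greatest sizes of a maximal irredundant set of maximal subgroups of $G$, and let $\Delta(G)$ be their difference. Burness, Garonzi and Lucchini conjectured that $\Delta(G)=0$ forces $G$ to be soluble. We prove that $\Delta(G)$ controls the nonabelian composition factors of an arbitrary finite group: alternating factors have degree $O((\Delta(G)+1)^2)$, and factors of Lie type have rank $O((\Delta(G)+1)^{1/2})$, the latter being best possible. We also prove the conjecture when $G/\frat(G)$ has nonabelian socle, and deduce that $G$ is soluble if $\Delta$ vanishes on all of its quotients. The full conjecture is not settled here. We give an example to show that its natural strengthening in terms of the intersection number is false.
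\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A set of maximal subgroups of a finite group $G$ is \emph{irredundant} if deleting any member enlarges its intersection, and \emph{maximal irredundant} if it lies in no larger irredundant set. The greatest size of a maximal irredundant set is the invariant $\Maxd(G)$ studied by Fernando \cite{Fern}, and the least size is the invariant $\Mind(G)$ of Garonzi and Lucchini \cite{GL}. Between them lies the \emph{intersection number} $\alpha(G)$, the least number of maximal subgroups meeting in $\frat(G)$. We call
\[
\Delta(G)=\Maxd(G)-\Mind(G)
\]
the \emph{dimension difference} of $G$, and $G$ is said to be \emph{minmax} if $\Delta(G)=0$.

Burness, Garonzi and Lucchini \cite{BGL} conjectured that minmax groups are soluble, and showed that no nonabelian simple group is minmax. Lucchini \cite{Luc} then proved solubility under a different hypothesis, namely that every unrefinable chain of intersections of maximal subgroups has length $\alpha(G)$. The model for these questions is Iwasawa's theorem that all unrefinable subgroup chains of $G$ have the same length if and only if $G$ is supersoluble. A quantitative form of that theorem is due to Burness, Liebeck and Shalev \cite[Theorem 12]{BLS}, who bound the length of $G/R(G)$ in terms of the difference between the longest and shortest such chains. Here $R(G)$ is the soluble radical.

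What makes the conjecture awkward is that a quotient of a minmax group need not be minmax (see Remark \ref{r:quot}). So a lower bound on $\Delta(T)$ for a simple group $T$ says nothing, on its own, about groups having $T$ as a composition factor. Our main result restricts the composition factors of an arbitrary finite group.

\begin{theorem}\label{t:main}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group and let $T$ be a nonabelian composition factor of $G$.
\begin{itemize}
\item[{\rm (i)}] If $T=A_n$, then $n\leqs c(\Delta(G)+1)^2$.
\item[{\rm (ii)}] If $T$ is of Lie type of rank $r$, then $r\leqs c(\Delta(G)+1)^{1/2}$.
\end{itemize}
\end{theorem}

\begin{remk}
Some comments are in order.
\begin{itemize}
\item[(a)] Part (ii) is sharp up to the constant, since $\Maxd({\rm L}_n(2))\leqs\log_2|{\rm L}_n(2)|<n^2$.
\item[(b)] The order of $T$ cannot be bounded in terms of $\Delta(G)$, because infinitely many groups ${\rm L}_2(p)$ have bounded subgroup chain length \cite{AST}.
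\item[(c)] With finitely many exceptions, the nonabelian composition factors of minmax groups are therefore of Lie type of bounded rank. For instance, Theorem \ref{t:cla} shows that a classical factor has dimension less than $110$.
\end{itemize}
\end{remk}

Our second result proves the conjecture in two situations, with no restriction on the composition factors. All of the invariants above depend only on $G/\frat(G)$.

\begin{theorem}\label{t:soc}
Let $G$ be a finite insoluble group with $\frat(G)=1$. Suppose that either
\begin{itemize}
\item[{\rm (i)}] $G$ has a nonabelian minimal normal subgroup, or
\item[{\rm (ii)}] every chief factor of $G$ inside $R(G)$ is complemented.
\end{itemize}
Then $\alpha(G)<\Maxd(G)$. In particular, $G$ is not minmax.
\end{theorem}

Condition (ii) holds, for example, if $R(G)$ is nilpotent. Applying the theorem to $G/R(G)$ gives the quotient-closed form of the conjecture.

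\begin{corol}
A finite group all of whose quotients are minmax is soluble.
\end{corol}

One might hope to finish by proving that $\alpha(G)<\Maxd(G)$ for every insoluble group. This is not possible.

\begin{theorem}\label{t:ex}
There is a finite insoluble group $G$ with $\alpha(G)=\Maxd(G)$.
\end{theorem}

We have not been able to decide the conjecture in general. By the above results, a counterexample with trivial Frattini subgroup would have abelian socle, a Frattini chief factor inside its soluble radical, and composition factors of bounded rank.

Theorem \ref{t:main} rests on an exchange lemma, proved in Section \ref{s:prel}, whose hypotheses pass from any quotient of $G$ to $G$ itself. To use it we construct small irredundant sets such that any elements certifying their irredundancy must generate a large group. This is done for alternating groups in Section \ref{s:alt} and for classical groups in Section \ref{s:cla}. Theorems \ref{t:soc} and \ref{t:ex} are proved in Sections \ref{s:soc} and \ref{s:ex}. Theorems \ref{t:main} and \ref{t:soc} depend on the classification of finite simple groups. Our notation for simple groups is that of \cite{KL}, and groups act on the right.

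\section{Preliminaries}\label{s:prel}

Let $\F$ be a family of subgroups of $G$. A \emph{witness} for $M\in\F$ is an element lying in every other member of $\F$, but not in $M$. Thus $\F$ is irredundant if and only if each member has a witness, a familiar observation in the study of independent sets (see \cite{Fern}). We use the same word for a family of points on which $G$ acts, meaning a witness for the corresponding stabiliser.

\begin{lem}\label{l:exch}
Let $\F$ and $\F'$ be families of maximal subgroups of a quotient $X$ of $G$, with $\F$ irredundant. Suppose that $\bigcap\F\leqs\bigcap\F'$, and that any subgroup of $X$ containing a witness for each member of $\F$ contains a witness for each member of $\F'$. Then $\Delta(G)\geqs|\F'|-|\F|$.
\end{lem}

\begin{proof}
The hypotheses are preserved on taking preimages, so we may assume $X=G$. Extend $\F$ to a maximal irredundant set $\F\sqcup\E$. The subgroup $\bigcap\E$ contains witnesses for all members of $\F$, hence for all members of $\F'$. Each member of $\E$ has a witness in $\bigcap\F\leqs\bigcap\F'$. So $\F'\sqcup\E$ is irredundant, and we get $\Maxd(G)\geqs|\F'|+|\E|$ and $\Mind(G)\leqs|\F|+|\E|$.
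\end{proof}

The following notation is fixed until the end of Section \ref{s:soc}. Let $N=T^k$ be a nonabelian chief factor of $G$, put $X=G/C_G(N)$, and let $X_0\leqs{\rm Aut}(T)$ be the group induced on a simple factor of $N$ by its normaliser. We may assume that
\[
T^k\leqs X\leqs X_0\wr S_k.
\]
By a \emph{point} we mean an element of a faithful primitive $X_0$-set. If $\Omega$ is such a set, then $X$ is primitive in its product action on $\Omega^k$ (see \cite[Proposition 1.1.44]{BE}, used in the same way in \cite{Luc}). So any $k$-tuple of points from a single $X_0$-orbit determines a maximal subgroup of $X$, and we identify the tuple with this subgroup.

\begin{lem}\label{l:lift}
Let $x_i,y_i$ $(i\in I)$ and $x_l',y_l'$ $(l\in I')$ be points, with $y_i$ in the orbit of $x_i$ and $y_l'$ in the orbit of $x_l'$. Let $\emptyset\ne J\subseteq I$ and assume the following.
\begin{itemize}
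\item[{\rm (a)}] For each $i\in I$, either $x_i$ has a witness in $T$ for the family $(x_j)_{j\in I}$, or $k\geqs2$ and $y_i$ has a witness in $T$ for the family $(y_j)_{j\in I}$.
\item[{\rm (b)}] An element of $X_0$ fixing every $x_i$ fixes every $x_l'$.
\item[{\rm (c)}] For every choice of witnesses $g_i\in X_0$ for the points $x_i$ with $i\in J$, the group $\la g_i : i\in J\ra$ contains a witness for each member of $(x_l')_{l\in I'}$.
\item[{\rm (d)}] If $k\geqs2$ and $i\in J$, then the tuples $(x_j)_{j\ne i}$ and $(y_j)_{j\ne i}$ lie in different $X_0$-orbits, and the stabiliser of the latter fixes $y_i$ and every $y_l'$.
\end{itemize}
Then $\Delta(G)\geqs|I'|-|I|$.
\end{lem}

\begin{proof}
Let $\F$ consist of the $k$-tuples $(x_i,y_i,\ldots,y_i)$ and let $\F'$ consist of the $k$-tuples $(x_l',y_l',\ldots,y_l')$. By (a), $\F$ is irredundant.

Let $i\in J$ and suppose that $w=(w_1,\ldots,w_k)\sigma\in X$ fixes all members of $\F$ except possibly the $i$th. By (d), $\sigma$ fixes $1$ and each of $w_2,\ldots,w_k$ fixes $y_i$ and every $y_l'$. The elements of $X$ with these two properties form a subgroup. On this subgroup $w\mapsto w_1$ is a homomorphism, and $w$ fixes a member of $\F$ or $\F'$ if and only if $w_1$ fixes its first coordinate. Now (b) and (c) give the hypotheses of Lemma \ref{l:exch}.
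\end{proof}

\begin{rem}\label{r:d}
Suppose that the $x_i$ with $i\in J$ and the $x_l'$ all lie in one orbit, and that this orbit contains two distinct points $x_j$ with $j\notin J$. Then (d) holds if we choose one point in each orbit and let all the $y_i$ and $y_l'$ be these chosen points.
\end{rem}

\section{Alternating groups}\label{s:alt}

Here we prove Theorem \ref{t:main}(i), which follows from Lemmas \ref{l:comp} and \ref{l:prime}. Throughout, $T=A_n$ and $n$ is larger than a suitable absolute constant. By \cite{LPS}, the following are then points: nonempty subsets of size less than $n/2$, nontrivial partitions into parts of equal size and, for $n$ prime, the conjugates of ${\rm AGL}_1(n)$.

\begin{lem}\label{l:comp}
If $n$ is composite, then $\Delta(G)\geqs\lfloor(\sqrt n-3)/2526\rfloor-1$.
\end{lem}

\begin{proof}
Write $n=ab$ with $2\leqs a\leqs b$ and put $m=\lfloor(b-3)/2526\rfloor\geqs2$. Let $S_n$ act on $B\times\{0,\ldots,a-1\}$, where $|B|=b$. For $f\in{\rm Sym}(B)$, let $P_f$ be the partition with parts
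\[
\{(\beta,0)\}\cup(\{\beta f\}\times\{1,\ldots,a-1\}),\qquad\beta\in B.
\]
An element $\gamma\in{\rm Alt}(B)$, acting on first coordinates, lies in $T$ and sends $P_f$ to $P_{f^\gamma}$.

Let $\Gamma=A_7=\la u_1,u_2\ra$, where $|u_1|=3$ and $|u_2|=7$. In $B$ choose pairwise disjoint copies $B_1,\ldots,B_m$ of the set $\Gamma$, with union $B_0$, and $2m+1$ pairwise disjoint triples outside $B_0$. Label $2m$ of the triples by the pairs $(t,e)$ with $1\leqs t\leqs m$ and $e\in\{1,2\}$, and let $*$ be an element of the last triple. Set $S=(B_0\cup\{*\})\times\{0\}$. We define two kinds of permutations of $B$.
\begin{itemize}
\item $f_{t,e}$ is right multiplication by $u_e$ on $B_t$, times a transposition on the triple $(t,e)$.
\item For $1\ne K\leqs\Gamma$, the permutation $f_{t,K}$ acts on the subset $K$ of $B_t$ as right multiplication by a fixed nontrivial element of $K$, and fixes everything else.
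\end{itemize}
Let the $x_i$ with $i\notin J$ be $S$ and the $2m$ partitions $P_{f_{t,e}}$. Let the $x_i$ with $i\in J$ be the $2m$ partitions $P_{f_{t,K}}$ with $K=\la u_1\ra$ or $\la u_2\ra$. Let the $x_l'$ be the $5m$ partitions $P_{f_{t,K}}$, where $K$ is the stabiliser in $A_7$ of one of $1,\ldots,5$.

Suppose $g\in X_0$ fixes $S$ and every $P_{f_{t,e}}$. The parts of $P_1$ are precisely the sets which are parts of at least two of the $P_{f_{t,e}}$. So $g$ fixes $P_1$ and induces a permutation $\bar g$ of $B$. Since $g$ fixes $S$, it follows that $\bar g$ preserves $B_0\cup\{*\}$ and commutes there with every $f_{t,e}$. Hence $\bar g$ preserves each $B_t$ and acts on it as $\beta\mapsto\gamma_t(g)^{-1}\beta$ for some $\gamma_t(g)\in\Gamma$. Moreover, $g$ sends $P_f$ to $P_{f^{\bar g}}$ whenever $f$ is supported on $B_0$. Therefore
\begin{equation}\label{e:gamma}
\mbox{$g$ fixes $P_{f_{t,K}}$ if and only if $\gamma_t(g)\in K$.}
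\end{equation}

We now check the conditions in Lemma \ref{l:lift}. The $3$-cycles on the triples are witnesses for the $x_i$ with $i\notin J$. Left multiplication by $u_{3-e}$ on $B_t$ is an even permutation, and is a witness for the member with $K=\la u_e\ra$. This gives (a), and (b) follows from \eqref{e:gamma}. By \eqref{e:gamma} again, \emph{any} witness $g$ for that member has $\la\gamma_t(g)\ra=\la u_{3-e}\ra$ and $\gamma_{t'}(g)=1$ for $t'\ne t$. So the group in (c) maps onto $\Gamma^m$ under $(\gamma_1,\ldots,\gamma_m)$. As five point stabilisers in $A_7$ are irredundant, (c) holds. Remark \ref{r:d} gives (d), and thus $\Delta(G)\geqs5m-(4m+1)=m-1$.
\end{proof}

For prime degree $p$ we need three classical facts about a transitive group $L\leqs S_p$. If $L$ is not conjugate to a subgroup of ${\rm AGL}_1(p)$, then it is $2$-transitive (Burnside; see \cite[Section 11]{Wie}). If in addition $A_p\not\leqs L$, then every nontrivial element of $L$ moves at least $(p-2\sqrt p)/3$ letters (Bochert; see \cite[Section 15]{Wie}). Finally, in this last situation either $p\leqs23$, or $p=(q^d-1)/(q-1)$ for a prime power $q$ and a prime $d$ (see \cite{Gur}).

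\begin{lem}\label{l:prime}
If $n=p$ is prime, then $\Delta(G)\geqs(p-13)/2$.
\end{lem}

\begin{proof}
Let $S_p$ act on $\mathbb{F}_p$ and let $M={\rm AGL}_1(p)$, with translation subgroup $\la\tau\ra$. Recall that a subgroup of $M$ either contains $\tau$ or fixes a letter. Let $r$ be the least prime divisor of $(p-1)/2$, so either $r^2\leqs(p-1)/2$ or $p=2r+1$. Let $h,g\in M\cap T$ be elements of order $r$ fixing $0$ and $1$, respectively.

\medskip\noindent\emph{Case 1: $r^2\leqs(p-1)/2$, or $k=1$.}
Let $\pi$ be one of the $r$-cycles of $h$, chosen to fix $1$. If $r^2\leqs(p-1)/2$, let $S$ be a union of three nontrivial $\la g\ra$-orbits avoiding the support of $\pi$. Otherwise let $S=\{1\}$. Take
\[
(x_1,x_2,x_3)=(M,M^\pi,S),\qquad J=I,
\]
and let the $x_l'$ be $p-2$ singletons.

As $\pi\notin M$, we have $M\ne M^\pi$. The stabilisers of $(x_1,x_2)$, $(x_1,x_3)$ and $(x_2,x_3)$ contain $h$, $g$ and $g^\pi$, respectively, and none of them contains a $p$-cycle. So they fix the letters $0$, $1$ and $1$, respectively. Thus $(x_1,x_2,x_3)$ has trivial stabiliser, and (a) and (b) hold. It also follows that a group $L$ generated by three witnesses contains both $\tau$ and $\tau^\pi$, so $L$ is $2$-transitive and not affine.

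If $r^2\leqs(p-1)/2$, then $\tau^{-1}\tau^\pi$ moves at most $2r\leqs\sqrt{2p}$ letters, so $A_p\leqs L$. If $p=2r+1$ and $A_p\not\leqs L$, then $2r=q(q^{d-1}-1)/(q-1)$ with $d$ prime. This forces $q=2$ and $r=2^{d-1}-1$, whence $p=7$, a contradiction. So (c) holds.

It remains to check (d) when $k\geqs2$. Here $s=|S|$ satisfies $6\leqs s\leqs3\sqrt p$. By \cite{BGS}, there is a conjugate $M_1$ of $M$ with $M\cap M_1=1$. An element of prime order in $M\cup M_1$ stabilises at most $\binom{p}{\lfloor s/2\rfloor}$ sets of size $s$, and for large $p$ we have
\[
\binom ps\Big/\binom{p}{\lfloor s/2\rfloor}\geqs\left(\frac{p-s}{s}\right)^{s/2}>2p^2.
\]
So some $s$-set $S_1$ has trivial stabiliser in both $M$ and $M_1$. Any two entries of $(y_1,y_2,y_3)=(M,M_1,S_1)$ then have trivial stabiliser, and (d) follows. Hence $\Delta(G)\geqs p-5$.

\medskip\noindent\emph{Case 2: $p=2r+1$ and $k\geqs2$.}
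Let $Q$ be the set of nonzero squares, so the stabiliser of $Q$ in $M$ is $\la h\ra$. Let $\pi$ be a $3$-cycle supported on $Q$. Take
\[
(x_i)=(M,M^\pi,Q,Q),\qquad(y_i)=(M,M,Q,Q+1),\qquad J=\{1,2\},
\]
and let the $x_l'$ be $r-2$ singletons in $Q$. The element $z=h^{-1}h^\pi$ is nontrivial and moves at most $6$ letters, all in $Q$. In particular $\la h\ra\cap\la h^\pi\ra=1$, which gives (b). The witnesses for $x_1$ and $x_2$ are the generators of $\la h^\pi\ra$ and $\la h\ra$. Also $g$ and $h$ are witnesses for $y_3$ and $y_4$, and $(M,Q,Q+1)$ has trivial stabiliser. So (a) and (d) hold.

By the theorems of Burnside and Bochert, $\la h,h^\pi\ra$ induces ${\rm Alt}(Q)$ on $Q$. The normal closure of $z$ in this group is supported on $Q$, so it equals ${\rm Alt}(Q)$. This gives (c), and $\Delta(G)\geqs r-6$.
\end{proof}

\section{Classical groups}\label{s:cla}

Exceptional groups have bounded rank, so the next result completes the proof of Theorem \ref{t:main}. The device of encoding linear maps by their graphs comes from the theory of subspace systems (see Brenner \cite{Bre}).

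\begin{thm}\label{t:cla}
Let $s$ be a positive integer and suppose $T$ is classical, with natural module $W$ of dimension at least $16s+30$. Then $\Delta(G)\geqs s^2-3s-6$.
\end{thm}

\begin{proof}
Let $\mathbb{F}$ be the field over which $W$ is defined, with primitive element $\omega$, and put $d=4s+7$. Fix a totally singular subspace $V$ of dimension $2d$ (an arbitrary subspace if $T$ is linear). The totally singular $d$-spaces are points, unless $T$ is linear and $X_0$ contains a duality \cite{KL}. In that case we fix a subspace $W_0\geqs V$ of codimension $d$ and use the flag $\{U,W_0\}$ in place of each $d$-space $U\leqs V$; no duality fixes two of these flags. In all cases, an element of $X_0$ fixing a collection of $d$-spaces which span $V$ induces a semilinear map on $V$, determined up to a scalar. Every element of ${\rm SL}(V)$ is induced by an element of $T$ (fixing $W_0$ where relevant).

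Let $Y$ be an $\mathbb{F}$-space with basis $u_1,\ldots,u_{s+1},e,w_1,\ldots,w_s$, and let $P\leqs{\rm SL}(Y)$ be the group of all maps
\[
u_i\mapsto u_i,\qquad e\mapsto e+\sum_i\alpha_iu_i,\qquad w_j\mapsto w_j+\beta_je+\sum_i\gamma_{ij}u_i.
\]
Let $\theta_{ij}\in{\rm End}(Y)$ send $w_j$ to $u_i$ and the other basis vectors to $0$. In $V_0=Y\oplus Y$, let $U^0_1,\ldots,U^0_{2s+5}$ be the following subspaces, each of dimension $2s+2$:
\begin{itemize}
\item $Y\oplus0$, $0\oplus Y$ and the graphs of the scalars $1$ and $\omega$;
\item the graphs of the $2s$ maps $\theta_{ij}$ with $i=1$ or $j=1$;
\item $Z=(\la u_1,\ldots,u_{s+1}\ra\oplus\la u_2,\ldots,u_{s+1}\ra)+\la(e,u_1)\ra$.
\end{itemize}
A semilinear bijection fixing the first four has the form $h\oplus h$ with $h\in{\rm GL}(Y)$. It fixes the next $2s$ if and only if all the $u_i$, and all the dual basis vectors $w_j^*$, are eigenvectors of $h$ with a common eigenvalue. Scaling this eigenvalue to $1$, we see that $Z$ is then fixed if and only if $h\in P$. So, up to scalars, the stabiliser of all the $U_t^0$ is $P$, acting diagonally.

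Since $2d=\dim V_0+2(2s+5)$, we may write
\[
V=V_0\oplus\la a_t,b_t : 1\leqs t\leqs2s+5\ra.
\]
Put $A=\la a_1,\ldots,a_{2s+5}\ra$. Let the $x_i$ with $i\notin J$ be the $d$-spaces
\[
U_t=U_t^0\oplus\la a_{t'} : t'\ne t\ra\oplus\la b_t\ra.
\]
These span $V$. As $U_1^0$, $U_2^0$ and $U_3^0$ are pairwise complementary in $V_0$, we have
\[
A=\sum_t\bigcap_{t'\ne t}U_{t'},\qquad V_0\oplus A=\bigcap_t\sum_{t'\ne t}U_{t'}.
\]
Therefore the stabiliser $D$ in $X_0$ of all the $U_t$ acts projectively on $(V_0\oplus A)/A=V_0$, fixing each $U_t^0$. This gives a homomorphism $\phi:D\to P$, and $\phi(D\cap T)=P$. An element $g\in D$ fixes a subspace $U^0\oplus A$, with $U^0\leqs V_0$, if and only if $\phi(g)$ fixes $U^0$.

For a basis vector $v$ of $Y$, let $Y_v$ be the span of the other basis vectors. Let the $x_i$ with $i\in J$ be the $2s+1$ spaces
\begin{equation}\label{e:gadget}
(Y_{u_i}\oplus\la u_1\ra)\oplus A,\qquad(\la w_j\ra\oplus Y_{w_1})\oplus A,
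\end{equation}
and let the $x_l'$ be the $s(s+1)$ spaces
\[
U_{ij}'=(\la w_j,e,u_{i'} : i'\ne i\ra\oplus\la u_2,\ldots,u_{s+1}\ra)\oplus A.
\]
All of these have dimension $d$. In terms of $\phi$, the stabiliser of the first space in \eqref{e:gadget} is given by $\alpha_i=0$ and $\gamma_{ij}=0$ for all $j$. That of the second is given by $\beta_j=0$ and $\gamma_{ij}=0$ for all $i$. So the stabiliser of all the $x_i$ is $\ker\phi$, and condition (b) of Lemma \ref{l:lift} holds.

The witnesses for the spaces in \eqref{e:gadget} are precisely the $g\in D$ such that $\alpha_i$, respectively $\beta_j$, is the only nonzero parameter of $\phi(g)$. Such elements exist in $T$. The transvection $b_t\mapsto b_t+a_t$ of $V$ gives a witness for $U_t$, so (a) holds. The commutator of any two witnesses of types $\alpha_i$ and $\beta_j$ has $\gamma_{ij}=\pm\alpha_i\beta_j$ as its only nonzero parameter, so it is a witness for $U_{ij}'$. This proves (c), and Remark \ref{r:d} gives (d). We conclude that $\Delta(G)\geqs s(s+1)-(4s+6)$.
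\end{proof}

\section{Proof of Theorem \ref{t:soc}}\label{s:soc}

Let $\tau(X_0)$ be the least size of a family of points with trivial stabiliser in $X_0$. Let $\rho(X_0)$ be the greatest size of a family of points each having a witness in $T$. By \cite[Theorem 1]{BGL2}, in the form recorded in \cite[Section 4]{Luc}, we have $\tau(X_0)\leqs3$, except that $\tau({\rm U}_4(2).2)=4$. Note that $\rho(X_0)$ is at least the base size of $T$ on any faithful primitive $X_0$-set.

\begin{prop}\label{p:as}
Either $\rho(X_0)>\tau(X_0)$, or $T\cong{\rm L}_2(q)$ and $X_0$ is primitive on the unordered pairs of elements of the projective line.
\end{prop}

\begin{proof}
Write $\rho=\rho(X_0)$ and $\tau=\tau(X_0)$. Statements on maximality can be found in \cite{BHR,Atlas}.

Suppose $X_0={\rm U}_4(2).2=W(E_6)$, with simple reflections $s_1,\ldots,s_6$. For $2\leqs j\leqs6$ choose a maximal subgroup containing $\la s_i : i\ne j\ra$. The elements $s_1s_j\in T$ are witnesses, so $\rho\geqs5$. In all other cases it suffices to show that $\rho\geqs4$, or that $\rho\geqs3$ and $\tau=2$.

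If $T=A_n$ and $X_0\leqs S_n$ with $n\geqs6$, then $\rho\geqs n-2\geqs4$. If $T={\rm L}_2(q)$, where we view $A_5$ as ${\rm L}_2(4)$, then the action on pairs is primitive unless $X_0$ is $A_6$, $S_6$, ${\rm L}_2(7)$ or ${\rm L}_2(11)$. For the last group we have $\rho\geqs3$, and $\tau=2$ by \cite{BGL}. The group ${\rm L}_2(7)={\rm L}_3(2)$ is covered below.

\emph{Sporadic groups.} If $T$ is ${\rm M}_{22}$, ${\rm HS}$, ${\rm McL}$, ${\rm Suz}$ or ${\rm Fi}_{22}$, then $X_0$ has a primitive action of degree $22$, $100$, $275$, $1782$ or $3510$, respectively. The cube of the degree is less than $|T|$, so $\rho\geqs4$. Otherwise $\tau=2$ by \cite{BOW}. If $X_0=T$, then a minimal generating set of involutions gives $\rho\geqs3$. If $X_0\ne T$ and $T\ne{\rm O'N}$, then $X_0$ has a core-free maximal subgroup $H$ with $|H\cap T|^2>|T|$, so again $\rho\geqs3$. For ${\rm O'N}.2$, the involutions of $T$ are points. In a subgroup $A_7$, the involutions $(1,2)(3,j)$ with $j=4,5,6$ have witnesses $(1,2)(j,7)$.

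\emph{Some small groups.} For the first two we argue as in \cite[Section 7]{BGL}. The group $T={\rm U}_3(3)\cong G_2(2)'$ cannot be generated by three involutions \cite{Wag}, and each of its classes of maximal subgroups is $X_0$-invariant, so $\rho\geqs4$. If $T={\rm U}_3(5)$ and $|X_0:T|\leqs2$, then the action of degree $50$ gives $\rho\geqs4$, as $50^3<|T|$. If $T={}^2F_4(2)'$, then the action of degree $1755$ gives $\rho\geqs3$. Here $\tau=2$, because a primitive exceptional group with soluble non-parabolic point stabiliser has base size $2$ \cite[Corollary 5]{Bur}.

\emph{Rank one.} Let $T$ be one of the remaining groups ${\rm U}_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. The $2$-transitive action gives $\rho\geqs3$. By \cite[Theorem 2]{Bur}, $X_0$ has base size $2$ on the cosets of a maximal torus normaliser (of type ${\rm GU}_1(q^3)$ in the unitary case), so $\tau=2$.

\emph{Higher rank.} Suppose $X_0$ has distinct orbits $J_1,J_2$ on the nodes of the Coxeter diagram of $T$. Let $P_i$ be the standard parabolic subgroup obtained by deleting $J_i$, and let $P_i^-$ be its opposite. The normalisers in $X_0$ of these four subgroups are maximal. Nontrivial elements of the root groups for $-\alpha$ and $\alpha$, with $\alpha\in J_i$, are witnesses for $P_i$ and $P_i^-$ (compare \cite{Har}). So $\rho\geqs4$.

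This leaves ${\rm L}_3(q)$, ${\rm Sp}_4(q)$ and $G_2(q)$, where $q\geqs3$ and $X_0$ interchanges the two nodes. For ${\rm L}_3(q)$, both flags and antiflags of the projective plane are points. Take three flags and one antiflag, all with the same line $\ell$. The stabiliser in $T$ of the antiflag induces ${\rm PGL}_2(q)$ on $\ell$, so it contains witnesses for the flags. An elation with axis $\ell$ is a witness for the antiflag. For ${\rm Sp}_4(q)$ and $G_2(q)$, the chambers are points. The stabiliser in $T$ of a chamber induces ${\rm AGL}_1(q)\times{\rm AGL}_1(q)$ on the other chambers in its two panels. Taking two of these from each panel gives $\rho\geqs4$.
\end{proof}

\begin{lem}\label{l:mono}
Let $Y$ be a normal subgroup of $X$ with $N\leqs Y$ and $Y/N\leqs\frat(X/N)$. Then there are families $\F$ and $\F'$ of maximal subgroups of $X$ such that
\[
|\F|<|\F'|,\qquad Y\cap\bigcap\F=1,\qquad\bigcap\F\leqs\bigcap\F',
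\]
and every member of $\F'$ has a witness in $Y$.
\end{lem}

\begin{proof}
For a point $x$ write $\hat x=(x,\ldots,x)$. If $x_1,\ldots,x_\tau$ have trivial stabiliser in $X_0$, then the stabiliser of the $\hat x_i$ is $X\cap S_k$, which fixes every constant tuple. Every orbit of points has size at least $5$, so by adding $\lceil\log_5k\rceil$ tuples which separate the coordinates we obtain a family $\F_1$ with trivial intersection and $|\F_1|\leqs\tau+\lceil\log_5k\rceil$. Also note that $Y\leqs X_0^k$ if $k\leqs3$, since every subgroup of $S_3$ has trivial Frattini subgroup.

First assume $\rho>\tau$, and let $z_1,\ldots,z_\rho$ be points with witnesses $g_1,\ldots,g_\rho\in T$. If $k\leqs3$, take $\F=\{\hat x_i\}$ and $\F'=\{\hat z_i\}$. If $k\geqs4$, choose a point $z$ in the orbit of $z_{\rho-1}$ which is moved by $g_\rho$. Let $\F'$ consist of $\hat z_1,\ldots,\hat z_{\rho-2}$ and, for $2\leqs j\leqs k$, the tuple obtained from $\hat z_{\rho-1}$ by changing its $j$th entry to $z$. Witnesses are given by $g_i$ in the first coordinate and by $g_\rho$ in the $j$th. Since $|\F'|=\rho+k-3\geqs\tau+k-2>|\F_1|$, we may take $\F=\F_1$.

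Now assume the second alternative in Proposition \ref{p:as}. If $k\geqs3$, let $\F'$ consist of the $2k$ tuples obtained from $\hat\infty$ by changing one entry to $0$ or $1$. These have witnesses in $N$, and $2k>|\F_1|$, so again take $\F=\F_1$.

Finally, let $k\leqs2$. Let $\F$ consist of the constant tuples on the pairs $\{\infty,0\}$ and $\{\infty,1\}$, and let $\F'=\{\hat\infty,\hat0,\hat1\}$. These have the same intersection $D$, and we are done if $D\cap Y=1$. Otherwise add $\hat\omega$ to both families, where $\omega$ is a primitive element of $\mathbb{F}_q$. Their common intersection is now $X\cap S_k$, which meets $Y$ trivially. As ${\rm Out}(T)$ is abelian, $Y$ is normalised by the diagonal copy of the $3$-transitive group ${\rm PGL}_2(q)$. Since $D\cap Y\ne1$, any three of $\hat\infty,\hat0,\hat1,\hat\omega$ are therefore fixed by a nontrivial element of $Y$, and this is a witness for the fourth.
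\end{proof}

\begin{proof}[Proof of Theorem \ref{t:soc}]
(i) Let $N$ be a nonabelian minimal normal subgroup, put $C=C_G(N)$ and write $\frat(G/N)=\Phi/N$. We claim that $\Phi\cap C=1$. This normal subgroup embeds in $\Phi/N$, so it is nilpotent. If it is nontrivial, then it contains an abelian minimal normal subgroup $V$ of $G$, which is complemented by a maximal subgroup $M$. Now $N\leqs C_G(V)=V\times C_M(V)$ and $N$ is perfect, so $N\leqs M$. But then $V\leqs\Phi\leqs M$, a contradiction.

Apply Lemma \ref{l:mono} to $X=G/C$ and $Y=\Phi C/C$, and pull $\F$ and $\F'$ back to $G$. By the claim, $D=\bigcap\F$ meets $\Phi$ trivially. So there is a minimal set $\E$ of maximal subgroups containing $N$ with $D\cap\bigcap\E=1$. The members of $\E$ have witnesses in $D\leqs\bigcap\F'$, and the members of $\F'$ have witnesses in $\Phi\leqs\bigcap\E$. Hence
\[
\alpha(G)\leqs|\F|+|\E|<|\F'|+|\E|\leqs\Maxd(G).
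\]

(ii) By (i), the inequality holds for $G/R(G)$. Suppose $V$ is an abelian minimal normal subgroup of a finite group $Q$, with complement $M$, and $\frat(Q/V)=1$. Adding $M$ to a family with intersection $V$ gives a family with trivial intersection, so $\frat(Q)=1$ and $\alpha(Q)\leqs\alpha(Q/V)+1$. Adding $M$ to an irredundant family of maximal subgroups containing $V$ gives an irredundant family, so $\Maxd(Q)\geqs\Maxd(Q/V)+1$. The result follows by descending a chief series of $G$ through $R(G)$.
\end{proof}

\section{An insoluble example}\label{s:ex}

We now prove Theorem \ref{t:ex}. As in the soluble example of \cite[Section 8]{BGL}, the intersection number is made large by letting independent parts of a Frattini subgroup act on different modules.

For $s\in\{7,11,13\}$, let $P_s=\la a,b\ra$ be the group of order $s^5$ in which $\la a^s,b^s,[a,b]\ra$ is central and elementary abelian of order $s^3$. Set
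\[
H={\rm SL}_2(5)\times P_7\times P_{11}\times P_{13}
\]
and let $\ell$ be a large prime with $\ell\equiv1\pmod{|H|}$. We use the following modules over $\mathbb{F}_\ell$.
\begin{itemize}
\item $A_s$ and $B_s$ are $1$-dimensional $P_s$-modules. On $A_s$, the element $a$ acts with order $s^2$ and $b$ acts trivially. On $B_s$ the roles are reversed.
\item $V_s=U\otimes W_s$, where $U$ is a $2$-dimensional fixed-point-free module for ${\rm SL}_2(5)$, and $W_s$ is a faithful irreducible module for the extraspecial group $P_s/\la a^s,b^s\ra$.
\end{itemize}
Let $G$ be the semidirect product of the sum of these nine modules by $H$. They are irreducible, pairwise non-isomorphic and jointly faithful. So $\frat(G)=1$, and a maximal subgroup of $G$ is either the preimage of a maximal subgroup of $H$, or the stabiliser of a vector in the affine action on one of the nine modules.

For each of the nine modules $V$, one of $a^s$, $b^s$, $[a,b]$ is an element $y\in\frat(H)$ acting nontrivially on $V$ alone. The subgroup $V\la y\ra$ lies in every maximal subgroup containing $V$, and it meets each complement of $V$ nontrivially. So a family with trivial intersection includes two complements of each $V$, and $\alpha(G)\geqs18$.

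It remains to show that an irredundant family $\F$ has at most $18$ members. We first claim that it involves at most two vectors from each module. This is clear for $A_s$ and $B_s$. On $V_s$, every proper nonzero fixed space of an element of $H$ has the form $U\otimes\la w\ra$, where $w$ is an eigenvector of a noncentral element of the extraspecial group. In the corresponding complex representation, unit vectors on two distinct such lines have inner product of modulus $0$ or $s^{-1/2}<1/2$. So any three distinct lines are linearly independent, and this persists modulo a large prime $\ell$. Three irredundant vectors of $V_s$ would have differences lying in three distinct spaces $U\otimes\la w\ra$. These differences sum to zero, which is impossible.

Now replace each pair of vectors in $\F$ from a common module by $C_H(v)$, where $v$ is their difference. Together with the maximal subgroups of $H$ occurring in $\F$, this gives an irredundant family $\F_H$ of subgroups of $H$, with $|\F|\leqs9+|\F_H|$. At most six members of $\F_H$ contain $H'$, because $H/H'$ has three Sylow subgroups, each of rank $2$. The other members are either centralisers of vectors in the $V_s$, or preimages of maximal subgroups of $A_5$. There are at most three of each kind, as $\Maxd(A_5)=3$. The two kinds cannot both occur, since the centraliser of a nonzero vector of $V_s$ projects trivially to ${\rm SL}_2(5)$. Hence $|\F_H|\leqs9$ and $\alpha(G)=\Maxd(G)=18$. This proves Theorem \ref{t:ex}.

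\begin{rem}\label{r:quot}
The same description of irredundant families shows that the minmax property is not inherited by quotients. Let $H=C_{12}$ act on $\mathbb{F}_7$ with kernel $C_2$ and on $\mathbb{F}_5$ with kernel $C_3$. The maximal irredundant subsets of $\{C_6,C_4,C_3,C_2\}$ are $\{C_6,C_4\}$, $\{C_4,C_3\}$ and $\{C_3,C_2\}$. So $(\mathbb{F}_7\times\mathbb{F}_5){:}H$ is minmax, of dimension $4$. Its quotient ${\rm AGL}_1(7)$ has minimal dimension $2$ and maximal dimension $3$.
\end{rem}

\end{document}
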